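\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Regular Non-Abelian Black Holes in Born-Infeld Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the five-dimensional Einstein-Yang-Mills-Born-Infeld-Gauss-Bonnet (EYMBIGB) theory contains black holes with no singularity. For every Gauss-Bonnet parameter $\alpha>0$, every gauge coupling and every cosmological constant $-3/(8\alpha)<\Lambda\leq0$, they exist for infinitely many values of the Born-Infeld parameter $\beta$, and they can be arbitrarily large. The metric and the gauge field are analytic at $r=0$ and across both horizons, the curvature is bounded, and the dominant energy condition holds. In contrast, the known Wu-Yang black holes are all singular, and no such regular solution exists for $\alpha=0$ or $\beta=\infty$.
\end{abstract}
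\maketitle

\section{Introduction}

Born-Infeld (BI) electrodynamics was invented to remove the infinite self-energy of a point charge \cite{BI}, and it later reappeared in the low energy action of open strings \cite{Tseytlin}. The Gauss-Bonnet (GB) term plays a similar role on the gravitational side, and it keeps the field equations of second order \cite{BD}. It is natural to ask whether these two corrections can remove the singularity of a black hole. Mazharimousavi, Halilsoy and Amirabi \cite{MHA} combined both with a Yang-Mills (YM) field. Using the Wu-Yang ansatz they found exact black holes in $N\geq5$ dimensions, and they reported that in the five-dimensional EYMBIGB theory some of these are regular at $r=0$. Their construction has been extended to other horizons, gravities and gauge Lagrangians \cite{Bostani,Mirza}. However, the Wu-Yang field strength diverges at the origin. The regularity found in \cite{MHA} can only mean that the metric function is finite there, since the curvature always diverges (Sec. IV). Gauge fields of variable amplitude have been studied, mostly numerically, in four-dimensional BI theory \cite{NBI} and in five dimensions \cite{five}. They give either solitons without horizons, or black holes which are regular from the event horizon outwards. The interiors examined in four-dimensional Einstein-YM theory are singular \cite{DGZ}.

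Regular black holes have so far been obtained by other means. One may design a nonlinear gauge Lagrangian for the purpose \cite{ABG}, as was done recently for a non-Abelian field whose strength still diverges at the center \cite{DG}. In general relativity this fails for BI electrodynamics, and for every causal electrodynamics with a weak field expansion \cite{nogo}. One may also couple the gauge field non-minimally to the curvature \cite{nonmin}, or add an infinite tower of curvature terms \cite{QT}. The recent regular black holes with an Abelian BI field rely on such infinite or non-polynomial corrections \cite{QTBI}.

In this paper we show that the EYMBIGB action of \cite{MHA} needs no modification. If the gauge amplitude is allowed to depend on the radius, the theory has black holes in which both the geometry and the gauge field are regular everywhere. To our knowledge these are the first regular black holes in Lovelock gravity with a minimally coupled YM or BI field. We obtain them by an existence proof rather than in closed form. Shooting from the center and counting the oscillations of the gauge field follow the work on the Bartnik-McKinnon solutions \cite{shoot}. The new problem is to carry the field smoothly through two horizons, and we solve it with an averaging estimate in the region between them.

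Sec. II contains the action, the ansatz and the identities that we need. In Sec. III we state and prove the existence theorem. Sec. IV shows that the variable amplitude, the GB term and the BI term are all indispensable. We conclude in Sec. V.

\section{Field equations and the ansatz for EYMBIGB gravity}

Up to boundary terms, the five-dimensional action of \cite{MHA} is
\begin{gather}
I=\frac{1}{16\pi}\int d^{5}x\sqrt{-g}\left(R-4\Lambda+\alpha\mathcal{L}_{GB}+4\beta^{2}(1-S)\right),\label{action}\\
\mathcal{L}_{GB}=R_{\mu\nu\gamma\delta}R^{\mu\nu\gamma\delta}-4R_{\mu\nu}R^{\mu\nu}+R^{2},\qquad
S=\sqrt{1+\frac{\mathbf{Tr}(F_{\mu\nu}F^{\mu\nu})}{2\beta^{2}}}.\nonumber
\end{gather}
The gauge group is $SO(4)$, with $\mathbf{F}^{ij}=d\mathbf{A}^{ij}+Q^{-1}\mathbf{A}^{ik}\wedge\mathbf{A}^{kj}$, and $\mathbf{Tr}$ is the sum over $i<j$. We take the static, $O(4)$ invariant ansatz
\begin{equation}
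ds^{2}=-\sigma^{2}f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}d\Omega_{3}^{2},\qquad
\mathbf{A}^{ij}=Q\,\frac{1-w}{r^{2}}\left(x^{i}dx^{j}-x^{j}dx^{i}\right),\label{ansatz}
\end{equation}
where $f,\sigma,w$ depend on $r=|x|$. The Wu-Yang ansatz is $w\equiv0$, while $w\equiv\pm1$ is pure gauge. \emph{Throughout, a prime denotes $r\,d/dr$.} We introduce
\begin{equation}
\gamma=\frac{Q^{2}}{\alpha},\quad \ell=-\frac{2\alpha\Lambda}{3},\quad \varepsilon=\frac{\sqrt{3}|Q|}{2\alpha\beta},\quad
\chi=\frac{r^{2}}{2\alpha},\quad \zeta=\frac{3Q^{2}}{\beta^{2}r^{4}},
\end{equation}
and assume $\gamma>0$ and $0\leq\ell<1/4$. With $V=(1-w^{2})^{2}$ one finds $S^{2}=1+\zeta(V+fw'^{2})$. We also set
\begin{gather}
\rho=\frac{2(S-1)}{\zeta}=\frac{2(V+fw'^{2})}{1+S},\qquad m=\chi(1-f)+(1-f)^{2}+\ell\chi^{2},\\
D=\chi+2(1-f),\qquad \Gamma=2\chi(1-f)+4\ell\chi^{2}.\nonumber
\end{gather}
The action reduces to a multiple of $\int\sigma(m'-\gamma\rho)\,dr/r$. Varying $\sigma$, $f$ and $w$ gives
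\begin{gather}
m'=\gamma\rho,\quad\text{that is}\quad f'=\frac{\Gamma-\gamma\rho}{D},\label{feq}\\
\frac{\sigma'}{\sigma}=\frac{\gamma w'^{2}}{SD},\label{seq}\\
\left(\frac{\sigma fw'}{S}\right)'=-\frac{2\sigma w(1-w^{2})}{S}.\label{weq}
\end{gather}
The angular equation follows from the Bianchi identity. After $\sigma$ is eliminated, this is a regular analytic system for $(f,w,w')$ wherever $f\neq0$, $S>0$ and $D>0$, because $\partial(w'/S)/\partial w'=(1+\zeta V)/S^{3}>0$. The condition $D>0$ selects the branch that has an Einstein limit. On it,
\begin{equation}
f=1+\frac{\chi-D}{2},\qquad D=\sqrt{(1-4\ell)\chi^{2}+4m},\qquad \Gamma=\chi\left[D-(1-4\ell)\chi\right],\label{branch}
\end{equation}
so that $\Gamma>0$ whenever $m>0$. For $w\equiv0$ we recover the solution $f_{-}$ of \cite{MHA}.

The unit of $r$ is at our disposal, and we shall use two choices:
\begin{equation}
\text{core units: }\ \chi=\varepsilon r^{2},\ \ \zeta=r^{-4};\qquad
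\text{horizon units: }\ \chi=r^{2},\ \ \zeta=\varepsilon^{2}r^{-4}.
\end{equation}
In each of them the equations are analytic in $\varepsilon$ at $\varepsilon=0$.

\subsection{Energy momentum tensor}

For the ansatz (\ref{ansatz}), $T^{\mu}_{\ \nu}=3Q^{2}r^{-4}\,\mathrm{diag}(-\rho,-h,p_{\perp},p_{\perp},p_{\perp})$, where
\begin{equation}
h=\rho-\frac{2fw'^{2}}{S}=\frac{2(H-1)}{\zeta},\qquad H=\frac{1+\zeta V}{S},\qquad
p_{\perp}=-\rho+\frac{2(fw'^{2}+2V)}{3S}.
\end{equation}
We note that
\begin{equation}
\rho-\frac{V+fw'^{2}}{S}=\frac{(S-1)^{2}}{\zeta S}\geq0.\label{concave}
\end{equation}
Where $f\geq0$, this gives $|h|\leq\rho$ and $|p_{\perp}|\leq\rho$. Where $f<0$, the energy density is $h$. There $1/H\leq S\leq H$, so $|\rho|\leq h$, and (\ref{concave}) gives $h\pm p_{\perp}\geq2(V-fw'^{2})/(3S)\geq0$. Hence the dominant energy condition always holds.

\subsection{Three identities}

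Eqs. (\ref{feq}) and (\ref{seq}) give directly
\begin{equation}
(\sigma^{2}f)'=\frac{\sigma^{2}(\Gamma-\gamma h)}{D}.\label{lapse}
\end{equation}
Next, let $E=\sigma h$. Then $-E$ is the Hamiltonian of the Lagrangian $\sigma\rho$ for $w$, so $E'$ is the explicit derivative of $\sigma\rho$ through $\sigma$, $f$ and $\zeta$. Using (\ref{feq}), (\ref{seq}) and (\ref{concave}) we get
\begin{equation}
E'=\frac{4\sigma(S-1)^{2}}{\zeta S}+\frac{\sigma\Gamma w'^{2}}{SD}.\label{Eeq}
\end{equation}
Finally we define
\begin{equation}
\mathcal{E}=\frac{H^{2}-1}{\zeta}=V-fw'^{2}\frac{H}{S},\qquad\text{so that}\qquad \frac{S}{H}=\frac{1+\zeta V}{1+\zeta\mathcal{E}}.\label{calE}
\end{equation}
From $\mathcal{E}=h+\zeta h^{2}/4$ and (\ref{Eeq}),
\[
\mathcal{E}'=\frac{4}{\zeta}(HS-1)\left(1-\frac{H}{S}\right)+\frac{Hw'^{2}}{S}\,\frac{\Gamma-\gamma h}{D}.
\]
Since $HS-1=\zeta V$ and $1-H/S=\zeta(V-\mathcal{E})/(1+\zeta V)$, for $f\neq0$ this reads
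\begin{equation}
\mathcal{E}'=2J(V-\mathcal{E}),\qquad J=\frac{2\zeta V}{1+\zeta V}+\frac{\Gamma-\gamma h}{2fD}.\label{Jeq}
\end{equation}

\section{Regular EYMBIGB black hole solutions in five dimensions}

\noindent\textbf{Theorem.} \emph{Let $\alpha>0$, $Q\neq0$, $-3/(8\alpha)<\Lambda\leq0$ and $R_{0}>0$. There is a sequence $\beta_{j}\to\infty$ such that, for $\beta=\beta_{j}$, the theory (\ref{action}) has a solution (\ref{ansatz}) on $0\leq r<\infty$ with the following properties.}

\emph{(i) The functions $f,\sigma,w$ are analytic in $r^{2}$, with $f(0)=w(0)=1$ and $\sigma,S>0$. Also $D>0$ for $r>0$.}

\emph{(ii) The function $f$ has exactly two zeros $r_{-}<r_{+}$. Both are simple, and $r_{+}>R_{0}$.}

\emph{(iii) As $r\to\infty$, $|w|<1$, $\sigma\to1$ and}
\begin{equation}
f=1+\frac{r^{2}}{4\alpha}\left(1-\sqrt{1+\frac{8\alpha\Lambda}{3}}\right)+O\left(\frac{\ln r}{r^{2}}\right).\label{asym}
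\end{equation}

\emph{(iv) The field strength and all algebraic curvature invariants are bounded, and the Kruskal extension through the horizons is causally geodesically complete.}

\medskip
A solution with a regular center has one free parameter $b$, and each horizon imposes one condition. We shall write both conditions as conditions on a phase. The first is met by choosing $b$, and the second by choosing $\varepsilon$.

We use the Briot-Bouquet theorem \cite{BB} in the following form. Let $G(x,y,q)$ and $y_{0}(q)$ be analytic, with $G(0,y_{0}(q),q)=0$, and suppose that $\partial_{y}G$ has no positive integer eigenvalue there. Then $x\,dy/dx=G$ has a unique analytic solution with $y(0)=y_{0}(q)$, and it is jointly analytic in $(x,q)$. (To see the dependence on $q$, rescale $x\to\delta x$ and apply the analytic implicit function theorem at $\delta=0$ to the series $y-y_{0}=\sum_{n\geq1}y_{n}x^{n}$ with $\sum n|y_{n}|<\infty$.)

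\subsection{Solution near the center}

In core units and at $\varepsilon=0$, the Wu-Yang solution with $m(0)=0$ is
\begin{equation}
f_{0}=1-\sqrt{m_{0}},\qquad m_{0}(r)=2\gamma\int_{0}^{r}x\left(\sqrt{1+x^{4}}-x^{2}\right)dx.\label{WY}
\end{equation}
The function $f_{0}$ decreases from $1$ to $-\infty$ and has one simple zero $r_{0}$. It is singular at the origin, where $1-f_{0}\simeq\sqrt{\gamma}\,r$. We first show that it is a limit of regular solutions.

\medskip\noindent\textbf{Lemma 1.} \emph{In core units, for each $b>0$ and small $|\varepsilon|$ there is a solution with $w=1-br^{2}+O(r^{4})$, $f=1+O(r^{2})$ and $D>0$, analytic in $(r^{2},b,\varepsilon)$. There is an $r_{\ast}\in(0,r_{0})$ such that, for $\varepsilon=0$ and large $b$, this solution exists on $[0,r_{\ast}]$ with $f>0$. As $b\to\infty$, at $r=r_{\ast}$ we have $f\to f_{0}$ and $(w,w')\to(0,0)$, and the polar angle of $(w,w')$, followed continuously from the center, tends to $-\infty$.}

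\medskip\noindent\emph{Proof.} Put $\lambda=b^{-1/2}$, $r=\lambda\xi$ and
\[
w=1-\xi^{2}X,\quad w'=-2\xi^{2}Z,\quad 1-f=\lambda\xi^{2}\Psi,\quad m=\lambda^{2}\xi^{4}M.
\]
Then $M=\Psi^{2}+\varepsilon\lambda\Psi+\ell\varepsilon^{2}\lambda^{2}$, and we take the root $\Psi>0$. With $\hat{S}=\lambda^{2}S=[\lambda^{4}+X^{2}(2-\xi^{2}X)^{2}+4fZ^{2}]^{1/2}$, the equations become
\begin{gather}
X'=2(Z-X),\qquad M'=-4M+2\gamma(\hat{S}-\lambda^{2}),\label{center}\\
\left(\frac{fZ}{\hat{S}}\right)'=\frac{wX(2-\xi^{2}X)}{\hat{S}}-\left(2+\frac{4\gamma\lambda\xi^{2}Z^{2}}{\hat{S}(2\Psi+\varepsilon\lambda)}\right)\frac{fZ}{\hat{S}}.\nonumber
\end{gather}
They are analytic in $\xi^{2}$, $\varepsilon$ and $\lambda$, including $\lambda=0$. At $\xi=0$ the last one reduces to $Z'=2(X-Z)(\hat{S}^{2}-4XZ)/(\lambda^{4}+4X^{2})$. So $X=Z=1$, $M=\gamma(\sqrt{\lambda^{4}+8}-\lambda^{2})/2$ is a fixed point, with eigenvalues $0,-2,-2$ in the variable $x=\xi^{2}$. The Briot-Bouquet theorem gives the first assertion.

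Now let $\varepsilon=0$. Where $f>0$ and $0<\mathcal{E}<1$, we write
\[
w\sqrt{2-w^{2}}=B\cos\varphi,\qquad w'\sqrt{fH/S}=-B\sin\varphi.
\]
Then $B^{2}=1-\mathcal{E}$, and (\ref{Jeq}) gives
\begin{equation}
B'=-JB\sin^{2}\varphi,\qquad \varphi'=\Omega_{c}-J\sin\varphi\cos\varphi,\qquad
\Omega_{c}=2(1-w^{2})\sqrt{\frac{S}{fH(2-w^{2})}}.\label{polar1}
\end{equation}

Consider first the limit $\lambda=0$ at fixed $\xi$. There $f=1$ and $S/H=V/\mathcal{E}$. Also $J=2$, because $\zeta V\to\infty$ and $h/D=O(\lambda)$. Thus (\ref{polar1}) is an autonomous system on the disc $B<1$. The solution starts in this disc, since $\mathcal{E}=V^{2}/(V+w'^{2})$ is small and positive for small $\xi$. As $B$ does not increase, the solution exists for all $\xi$. On its limit set $B$ is constant. If this constant were positive, $\sin\varphi$ would vanish identically there, contradicting $\varphi'=\Omega_{c}>0$. Hence $B\to0$.

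Fix $B_{0}\leq1/2$ and $r_{\ast}\leq1/2$, to be chosen below. By the last paragraph and continuity in $\lambda$, there is a $\Xi$ such that, for small $\lambda$, the solution exists for $\xi\leq\Xi$, with $m=O(\lambda^{2})$, and has $B<B_{0}$ for $\Xi/2\leq\xi\leq\Xi$. We continue it as long as $B\leq B_{0}$, $f\geq1/2$ and $r\leq r_{\ast}$. In that range
\[
|w|\leq B_{0},\quad \tfrac{3}{4}\leq\mathcal{E}\leq V\leq1,\quad fw'^{2}\leq\tfrac{1}{3},\quad
r^{2}\leq\rho=2r^{2}\left(\sqrt{r^{4}+V+fw'^{2}}-r^{2}\right)\leq3r^{2}.
\]
Integrating $m'=\gamma\rho$ gives $3\gamma r^{2}/8\leq m\leq3\gamma r^{2}/2+O(\lambda^{2})$ for $\xi\geq\Xi$. Therefore $D=2\sqrt{m}\geq\sqrt{\gamma}\,r$, while $0<h\leq\rho\leq3r^{2}$. It follows that
\[
f=1+O(r_{\ast})+o(1),\qquad J=2+O(r_{\ast}),\qquad \Omega_{c}=\sqrt{2}+O(B_{0}+r_{\ast})+o(1),
\]
where the $O$ constants depend only on $\gamma$, and $o(1)$ refers to $\lambda\to0$. Since $\sqrt{2}-1>1/4$, we can choose $B_{0}$ and $r_{\ast}<r_{0}$ so small that
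\[
f>\tfrac{1}{2},\qquad J\geq1,\qquad \tfrac{1}{4}\leq\varphi'\leq3
\]
for small $\lambda$. Then $B$ cannot increase, and the solution reaches $r_{\ast}$.

For each fixed $r\in(0,r_{\ast}]$, the angle $\varphi$ grows by at least $\frac{1}{4}\ln(r/\lambda\Xi)$, which tends to infinity. Since $d\ln B/d\varphi\leq-\frac{1}{3}\sin^{2}\varphi$, also $B(r)\to0$. Dominated convergence gives $m(r_{\ast})\to m_{0}(r_{\ast})$. Finally, the polar angle of $(w,w')$ stays in the same quadrant as $-\varphi$. $\square$

\subsection{Solution near a horizon}

The next lemma turns regularity at a horizon into a phase condition. It holds in either system of units.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $w_{0}=0$ or $1$, and fix $r_{1}>0$. At $\varepsilon=0$, consider the solutions with $w\equiv w_{0}$ and $f(r_{h})=0$, where $r_{h}>r_{1}$ ranges over a compact interval or a single point. Suppose that these zeros are simple, that $D>0$ on $[r_{1},r_{h}]$, and that $f\neq0$ on $[r_{1},r_{h})$. Let $\mathcal{I}$ be the set of values $f(r_{1})$. Then there is a bounded analytic function $\Theta(f_{1},a,\varepsilon)$, defined for $f_{1}$ near $\mathcal{I}$ and small $|a|,|\varepsilon|$, with the following property. The solution with data}
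\begin{equation}
f(r_{1})=f_{1},\qquad (w-w_{0},w')(r_{1})=a\,(\cos\Theta,\sin\Theta)\label{phase}
\end{equation}
\emph{continues analytically through the next zero of $f$, which is simple. At that zero, $w-w_{0}$ is $O(a)$ and has the sign of $a$.}

\medskip\noindent\emph{Proof.} Put $x=\ln(r/r_{h})$, $f=xF$, $Z=w'$ and $G=(\Gamma-\gamma\rho)/D$. At $x=0$ we have $S^{2}=1+\zeta V$, and $G$ does not depend on $F$ or $Z$. The equations take the analytic form
\[
xw'=xZ,\qquad xF'=G-F,\qquad xZ'=-\frac{GZ+2w(1-w^{2})}{F}+O(x).
\]
If $G\neq0$, there is a fixed point with $w=w_{0}+d$, $F=G$ and $Z=-2w(1-w^{2})/G$. Its eigenvalues are $0,-1,-1$. So there is a solution that is regular at $r_{h}$ and analytic in $(r_{h},d,\varepsilon)$. For small $d$ and $\varepsilon$ it extends to $r_{1}$ with no further zero of $f$.

At $r_{1}$ we can write $(w-w_{0},w')=d\,\mathbf{u}(r_{h},d,\varepsilon)$. At $d=0$, $\mathbf{u}$ is the data of a nontrivial solution of the linearized equation (\ref{weq}), so $\mathbf{u}\neq0$. Also at $d=0$, Eq. (\ref{feq}) gives
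\[
\frac{\partial m(r_{1})}{\partial\ln r_{h}}=(\Gamma-\gamma\rho)(r_{h})=(Df')(r_{h})\neq0.
\]
Hence $(r_{h},d)\mapsto(f_{1},a)=(f(r_{1}),d\,|\mathbf{u}|)$ has an analytic inverse near the given segment. We take for $\Theta$ the polar angle of $\mathbf{u}$, expressed through this inverse. $\square$

\subsection{The inner horizon}

We apply Lemma 2 in core units, with $w_{0}=0$, $r_{1}=r_{\ast}$ and $r_{h}=r_{0}$. For the solution of Lemma 1, let $a>0$ and $\vartheta$ be the modulus and the continuous polar angle of $(w,w')$ at $r_{\ast}$. This vector never vanishes, since otherwise $w\equiv0$. The function
\[
\Delta(b,\varepsilon)=\vartheta-\Theta(f(r_{\ast}),a,\varepsilon)
\]
is analytic near $(b,0)$ for all large $b$, and $\Delta(b,0)\to-\infty$ as $b\to\infty$. So for every large integer $n$, the function $\Delta(b,0)+2\pi n$ has a zero $b_{n}$ of odd order, and $b_{n}\to\infty$.

By the Weierstrass preparation theorem, the zeros of $\Delta+2\pi n$ near $(b_{n},0)$ are the roots of a real polynomial in $b$ of odd degree, with coefficients analytic in $\varepsilon$. For small $\varepsilon>0$ the number of its distinct roots is constant. Thus there is a continuous real root $b_{n}(\varepsilon)$, for small $\varepsilon\geq0$, with $b_{n}(0)=b_{n}$. Along this curve the solution has a regular center and a regular simple horizon $r_{-}$, where $0<w(r_{-})<1$.

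Now fix a large number $v_{0}$, and choose $r_{2}\geq1$ with $f_{0}(r_{2})=-(3v_{0}/2)^{2}$. For $\varepsilon=0$ and large $n$, the solution is close to (\ref{WY}) on $[r_{\ast},r_{2}]$. So $f<0$ on $(r_{-},r_{2}]$, and $v_{0}<\sqrt{-f(r_{2})}<2v_{0}$. On that interval $V\leq\mathcal{E}$ and $J\geq0$, so (\ref{Jeq}) gives
\[
V\leq\mathcal{E}\leq V(r_{-})<1.
\]
In particular $w$ stays positive. Also $\mathcal{E}>0$, because $w\not\equiv1$. We fix such an $n$. By continuity there is an $A_{0}<1$ such that, for all small $\varepsilon\geq0$, the solution with $b=b_{n}(\varepsilon)$ satisfies
\begin{equation}
v_{0}\leq\sqrt{-f}\leq2v_{0},\qquad w>0,\qquad 0<\mathcal{E}\leq A_{0}^{2}\qquad\text{at }r=r_{2}.\label{data}
\end{equation}

\subsection{The region between the horizons}

Here $r$ is a time coordinate, and $w$ oscillates about $1$. We must show that these oscillations decay, and that they do not drive $f$ back to zero prematurely. We keep core units and set
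\begin{equation}
v=\sqrt{-f},\qquad w^{2}-1=A\cos\phi,\qquad vw'\sqrt{H/S}=-A\sin\phi,
\end{equation}
so that $A^{2}=\mathcal{E}$.

\medskip\noindent\textbf{Lemma 3.} \emph{There is a constant $C_{0}$, depending only on $\gamma$, with the following property. For $r_{2}\geq1$, $v_{0}>C_{0}$ and $A_{0}<1$, there are constants $\eta,C_{1}>0$, independent of $\varepsilon$, such that every solution with data (\ref{data}) exists for $r_{2}\leq r\leq\sqrt{\eta/\varepsilon}$ and satisfies}
\begin{equation}
\frac{v_{0}}{C_{0}}\leq v\leq C_{1},\qquad A^{2}\leq\frac{C_{1}}{1+\ln(r/r_{2})},\qquad
\phi(r)-\phi(r_{2})\geq\frac{\ln(r/r_{2})}{C_{1}}-C_{1}.\label{lem3}
\end{equation}

\medskip\noindent\emph{Proof.} Put $A_{1}=(1+A_{0})/2$, and choose $\eta\leq1$ with $A_{0}e^{\eta/2}<A_{1}$. We work on the largest interval on which the solution exists with $v\geq1$, $A\leq A_{1}$ and $\chi\leq\eta$. There
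\[
\zeta\leq1,\qquad 1\leq H\leq\sqrt{1+A^{2}},\qquad 1/H\leq S\leq H,\qquad h=\frac{2A^{2}}{1+H}.
\]
The constants in $O(\cdot)$ and $\asymp$ below depend only on $\gamma$, and a subscript $2$ denotes the value at $r_{2}$.

\emph{Step 1: the equations.} Let $s=\int_{r_{2}}^{r}dr/(rv)$, and let a dot denote $d/ds$. Eq. (\ref{Jeq}) gives
\begin{equation}
\dot{A}=-kA\sin^{2}\phi,\qquad \dot{\phi}=\Omega-k\sin\phi\cos\phi,\qquad k=vJ,\qquad \Omega=2w\sqrt{S/H}.\label{polar2}
\end{equation}
We define
\[
\kappa=\frac{\gamma h}{2vD},\qquad \mu=\frac{\Gamma}{2vD},\qquad p=\chi+v\zeta.
\]
Since $D\geq2(1+v^{2})$ and $\Gamma\leq3\chi(1+v^{2})$, we have $\kappa\leq\gamma/4$ and $0\leq\mu\leq\chi$. Moreover
\[
\kappa-\mu\leq k\leq\kappa+2v\zeta,\qquad \int p\,ds\leq\int(\chi+\zeta)\frac{dr}{r}\leq1.
\]
In particular $k\geq-\chi$, so $0<A\leq A_{0}e^{\eta/2}<A_{1}$. Eqs. (\ref{seq}), (\ref{lapse}) and (\ref{Eeq}) give
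\begin{equation}
\frac{\dot{\sigma}}{\sigma}=\kappa\left(1+\frac{1}{H}\right)\sin^{2}\phi,\qquad
\frac{d}{ds}\ln(\sigma v)=\kappa-\mu,\qquad 0\leq\frac{\dot{E}}{E}\leq2p.\label{slow}
\end{equation}
For the last bound, the first term of (\ref{Eeq}) contributes at most $2v(H-1)/H\leq v\zeta$, because $(S-1)^{2}/S\leq(H-1)^{2}/H$. The second term contributes $(\mu/\kappa)\dot{\sigma}/\sigma\leq2\mu$. Subtracting the first relation in (\ref{slow}) from the second, we get
\begin{equation}
\dot{v}/v=\kappa\cos2\phi+O(p).\label{veq}
\end{equation}
The logarithmic derivatives of $v$, of $h=E/\sigma$ and of $D=\chi+2(1+v^{2})$ are therefore all $O(\kappa+p)$. Hence $\dot{\kappa}=O(\kappa^{2}+\kappa p)$.

\emph{Step 2: $\kappa$ is square integrable.} Let $K=\int_{0}^{s}\kappa\,ds$. By (\ref{slow}), $E\asymp E_{2}$ and $\sigma v\asymp\sigma_{2}v_{2}e^{K}$. So
\begin{equation}
h\asymp h_{2}\,\frac{v}{v_{2}}\,e^{-K},\qquad \frac{d}{ds}e^{K}=\kappa e^{K}\asymp\frac{h_{2}}{v_{2}D}.\label{hK}
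\end{equation}
Thus $\kappa=O(e^{-K})$, and $\int\kappa^{2}ds=\int\kappa\,dK=O(1)$. Consequently
\begin{equation}
\int\left(|\dot{\kappa}|+\kappa|k|\right)ds=O(1).\label{BV}
\end{equation}

\emph{Step 3: averaging.} For $i=0,1$, Eq. (\ref{polar2}) gives
\[
\frac{d}{ds}\left(\kappa A^{i}\sin2\phi\right)=2\kappa A^{i}\Omega\cos2\phi+O(|\dot{\kappa}|+\kappa|k|).
\]
By (\ref{BV}), $\int\kappa A^{i}\Omega\cos2\phi\,ds=O(1)$. Integrating the equation for $A$ also gives $\int\kappa A\sin^{2}\phi\,ds=O(1)$. Since $1=\cos2\phi+2\sin^{2}\phi$ and $\Omega\leq2\sqrt{2}$, we conclude that
\begin{equation}
\int\kappa A\left(\Omega+\sin^{2}\phi\right)ds=O(1).\label{avg}
\end{equation}
The case $i=0$ turns (\ref{veq}) into
\begin{equation}
\ln\frac{v}{v_{2}}=\int\kappa\left(1-\frac{\Omega}{2}\right)\cos2\phi\,ds+O(1).\label{lnv}
\end{equation}

\emph{Step 4: bounds on $v$.} From $2w/H\leq\Omega\leq2w$ we have
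\[
|1-\Omega/2|\leq|1-w|+w(H-1)\leq2A.
\]
If $\cos\phi\geq0$, then $w\geq1$ and $\Omega\geq\sqrt{2}$. If $\cos\phi\leq0$, then $\Omega\leq2$, and we use $\cos2\phi\geq-2\sin^{2}\phi$. In all cases $\Omega\geq\Omega_{0}=\sqrt{2(1-A_{1})}$. Therefore
\[
-\sqrt{2}A\Omega-4A\sin^{2}\phi\leq\left(1-\frac{\Omega}{2}\right)\cos2\phi\leq\frac{2A\Omega}{\Omega_{0}}.
\]
With (\ref{avg}) and (\ref{lnv}) this gives $v\geq v_{2}/C_{0}$, where $C_{0}\geq1$ depends only on $\gamma$. It also gives an upper bound on $v$ that depends only on $\gamma$, $v_{0}$ and $A_{0}$. If $v_{0}>C_{0}$, the conditions $v\geq1$ and $A\leq A_{1}$ are never saturated, and $(f,w,w')$ stays in a compact part of the regular domain. So the solution exists up to $\chi=\eta$.

\emph{Step 5: decay and winding.} Now $v$ and $D$ are bounded above and below. So $s$ is comparable with $\ln(r/r_{2})$, and (\ref{hK}) gives $e^{K}\geq1+c\,h_{2}s$ with $c>0$ independent of $\varepsilon$. The first relation in (\ref{hK}) then gives the bound on $A^{2}\asymp h$. Finally, Step 2 and the Cauchy-Schwarz inequality give $\int|k|\,ds=O(1+\sqrt{s})$. Hence $\phi-\phi_{2}\geq\Omega_{0}s-O(1+\sqrt{s})$. $\square$

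\subsection{The event horizon and the exterior}

We pass to horizon units, in which the end point of Lemma 3 is the fixed radius $r_{1}=\sqrt{\eta}$. We apply Lemma 2 there with $w_{0}=1$. At $\varepsilon=0$ the solutions with $w\equiv1$ are the vacuum black holes of \cite{BD}, for which $m$ is constant and $f'=\Gamma/D>0$. Each value
\[
f(r_{1})\in\mathcal{I}=[-C_{1}^{2},-(v_{0}/C_{0})^{2}]
\]
gives such a solution, with a simple horizon $r_{h}>r_{1}$ determined by
\begin{equation}
1+r_{h}^{2}+\ell r_{h}^{4}=m\geq(v_{0}/C_{0})^{4}.\label{size}
\end{equation}

For the solution with $b=b_{n}(\varepsilon)$, let $a>0$ and $\vartheta$ now be the modulus and the polar angle of $(w-1,w')$ at $r_{1}$. The angle is followed continuously from $r_{2}$, and it stays in the same quadrant as $-\phi$. Both $a$ and $\vartheta$ are continuous in $\varepsilon>0$. By Lemma 3, $f(r_{1})\in\mathcal{I}$, and $a\to0$ and $\vartheta\to-\infty$ as $\varepsilon\to0$. Hence
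\begin{equation}
\vartheta-\Theta(f(r_{1}),-a,\varepsilon)-\pi
\end{equation}
is continuous in $\varepsilon$ and tends to $-\infty$. It is therefore a multiple of $2\pi$ along a sequence $\varepsilon_{j}\to0$. We define $\beta_{j}=\sqrt{3}|Q|/(2\alpha\varepsilon_{j})$.

For these values, (\ref{phase}) holds with amplitude $-a$. So the solution is analytic across a second simple horizon $r_{+}$, where $w(r_{+})<1$ and $w(r_{+})\to1$ as $j\to\infty$. By (\ref{size}), $r_{+}$ exceeds any prescribed radius if $v_{0}$ is large enough.

It remains to reach infinity. Let $m_{1}-1$ be the largest value of $m$ among the vacuum solutions above. Choose $R\geq1$ beyond all of their horizons, with $R^{2}>2m_{1}+3\gamma$. For large $j$, continuous dependence shows that the solution extends to $R$, with $f>0$ on $(r_{+},R]$ and $m(R)\leq m_{1}$.

As long as $f>0$ outside $r_{+}$, the function $m$ is positive and increasing, so $D>0$ and $\Gamma>0$. Since $0<w(r_{+})<1$, we have $E(r_{+})>0$, and by (\ref{Eeq}) $E$ stays positive. Hence $V\geq\mathcal{E}>0$, which forces $|w|<1$. For $r\geq R$, Eq. (\ref{calE}) then gives
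\[
fw'^{2}=(V-\mathcal{E})\,\frac{1+\zeta V}{1+\zeta\mathcal{E}}\leq1+\zeta\leq2,\qquad \rho\leq V+fw'^{2}\leq3.
\]
It follows that
\begin{equation}
m\leq m_{1}+3\gamma\ln(r/R),\qquad 1-f\leq m/r^{2}<1/2.
\end{equation}
So the solution exists for all $r$, and $f$ has no further zero. By (\ref{seq}), $\sigma'/\sigma=O(r^{-2})$. Thus $\sigma$ has a finite positive limit, which we normalize to $1$. Eq. (\ref{branch}) now gives (\ref{asym}). This proves (i)--(iii).

\subsection{Curvature and completeness}

By (i), the metric and $\mathbf{A}^{ij}$ are analytic in Cartesian coordinates at the center, and in Kruskal coordinates at the horizons. Every algebraic curvature invariant is a polynomial in
\[
\frac{1-f}{r^{2}},\qquad \frac{f'}{r^{2}},\qquad \frac{(\sigma^{2}f)'}{\sigma^{2}r^{2}},\qquad
\frac{1}{\sigma r}\left(\frac{(\sigma^{2}f)'}{\sigma r}\right)'.
\]
These functions are continuous on $[0,\infty)$. They are bounded at infinity by (\ref{feq}), (\ref{seq}), (\ref{lapse}), (\ref{Eeq}) and the exterior estimates. The same holds for $V/r^{4}$ and $fw'^{2}/r^{4}$, which determine the field strength.

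Along a causal geodesic with energy $\omega$, angular momentum $L$ and affine parameter $\tau$,
\[
\left(\frac{dr}{d\tau}\right)^{2}=P(r)=\frac{\omega^{2}}{\sigma^{2}}-f\left(\delta+\frac{L^{2}}{r^{2}}\right),\qquad
\frac{d^{2}r}{d\tau^{2}}=\frac{1}{2}\frac{dP}{dr},
\]
where $\delta=0$ or $1$. The function $P$ is analytic for $r>0$ and bounded above, because $f<0$ only between the horizons. So on a finite interval of $\tau$, the radius $r$ stays bounded and tends to a limit. The limit is a regular radius, the smooth center, or a simple horizon. In each case the geodesic continues in the corresponding chart. This proves (iv) and completes the proof of the theorem. The conformal diagram is that of the Reissner-Nordstr\"{o}m black hole, with regular centers in place of the singularities.

\section{The Wu-Yang, EYMBI and EYMGB limits}

We now show that none of the three ingredients can be dropped.

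\subsection{Wu-Yang black holes for $N\geq5$}

For the Wu-Yang field in $N$ dimensions, with $Q\neq0$ and $0<\beta<\infty$, one has \cite{MHA}
\[
S=\sqrt{1+\frac{(N-2)(N-3)Q^{2}}{2\beta^{2}r^{4}}},\qquad T^{\mu}_{\ \mu}=2N\beta^{2}(1-S)+4\beta^{2}\left(S-\frac{1}{S}\right).
\]
Thus $T^{\mu}_{\ \mu}$ diverges like $r^{-2}$. In Lovelock gravity of any finite order, the trace of the field equations sets $T^{\mu}_{\ \mu}$ equal to a polynomial curvature invariant. So every such solution that reaches $r=0$ has a curvature singularity there, whether or not $f(0)$ is finite.

\subsection{The cases $\beta=\infty$ and $\alpha=0$}

We return to five dimensions and to a general $w$. Let
\[
\mathcal{K}=\frac{D(\sigma^{2}f)'}{\sigma}=\sigma(\Gamma-\gamma h),\qquad y=1-f.
\]
At a regular center $\mathcal{K}=0$. Eqs. (\ref{feq}), (\ref{seq}) and (\ref{Eeq}) give
\begin{equation}
\mathcal{K}'=\frac{2\sigma\chi}{D}\left[4\left(y^{2}+4\ell\chi y+\ell\chi^{2}\right)+\gamma\rho\right]-\frac{4\gamma\sigma(S-1)^{2}}{\zeta S}.\label{Komar}
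\end{equation}
The quadratic form in the bracket is nonnegative for $0\leq\ell<1/4$, and $\rho\geq0$ while $f>0$.

For $\beta=\infty$ the last term of (\ref{Komar}) is absent, so $\mathcal{K}'\geq0$ on the branch $D>0$. For $\alpha=0$ we multiply (\ref{Komar}) by $2\alpha$ before taking the limit, and find
\[
(2\alpha\mathcal{K})'\ \longrightarrow\ \sigma\left(-\frac{8}{3}\Lambda r^{4}+\frac{4Q^{2}\rho}{S}\right)\geq0\qquad(\Lambda\leq0).
\]
In both cases $\sigma^{2}f$ is nondecreasing from the center, so it cannot vanish. Hence \emph{for $\Lambda$ as in the theorem and on the Einstein branch, neither the EYMGB nor the EYMBI theory has a black hole of the form (\ref{ansatz}) with a regular center}. The repulsion that produces the inner horizon comes from the BI term in (\ref{Komar}), and it can win only when the GB term makes $\chi/D$ smaller than $1$.

\section{Conclusion}

We have shown that five-dimensional EYMBIGB gravity contains singularity-free non-Abelian black holes, for all $\alpha>0$, $Q\neq0$ and $-3/(8\alpha)<\Lambda\leq0$. The gauge field starts from a vacuum at the center and is close to the Wu-Yang field at the inner horizon. It then relaxes to a vacuum again through damped oscillations between the horizons. The regularity suggested in \cite{MHA} is thus realized in the same theory, although not by the Wu-Yang solutions.

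The result has several limitations. It gives a sequence of special values of $\beta$, as one expects from imposing two horizon conditions on one free parameter. The mass function grows like $\ln r$, exactly as for the five-dimensional solutions of \cite{MHA}. This cannot be avoided within (\ref{ansatz}), because (\ref{Eeq}) keeps $m'\geq\gamma E/\sigma$ bounded away from zero outside the horizon. The curvature of the core is large compared with $1/\alpha$, so we have treated (\ref{action}) as a classical theory in its own right. We have not studied the stability of the exterior or of the Cauchy horizon, nor the existence of such solutions for $N>5$.

\begin{thebibliography}{99}

\bibitem{BI} M. Born and L. Infeld, Proc. R. Soc. A \textbf{144}, 425 (1934).

\bibitem{Tseytlin} A. A. Tseytlin, arXiv:hep-th/9908105.

\bibitem{BD} D. G. Boulware and S. Deser, Phys. Rev. Lett. \textbf{55}, 2656 (1985).

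\bibitem{MHA} S. H. Mazharimousavi, M. Halilsoy and Z. Amirabi, Phys. Rev. D \textbf{78}, 064050 (2008), arXiv:0806.4614.

\bibitem{Bostani} N. Bostani and N. Farhangkhah, arXiv:0909.0309.

\bibitem{Mirza} F. Naeimipour, B. Mirza and F. Masoumi Jahromi, arXiv:2106.08558; F. Masoumi Jahromi, B. Mirza, F. Naeimipour and S. Nasirimoghadam, arXiv:2306.17523.

\bibitem{NBI} D. Gal'tsov and R. Kerner, Phys. Rev. Lett. \textbf{84}, 5955 (2000); V. V. Dyadichev and D. V. Gal'tsov, Phys. Lett. B \textbf{486}, 431 (2000); M. Wirschins, A. Sood and J. Kunz, Phys. Rev. D \textbf{63}, 084002 (2001).

\bibitem{five} M. S. Volkov, Phys. Lett. B \textbf{524}, 369 (2002); N. Okuyama and K. Maeda, Phys. Rev. D \textbf{67}, 104012 (2003); Y. Brihaye, A. Chakrabarti, B. Hartmann and D. H. Tchrakian, Phys. Lett. B \textbf{561}, 161 (2003).

\bibitem{DGZ} E. E. Donets, D. V. Gal'tsov and M. Yu. Zotov, Phys. Rev. D \textbf{56}, 3459 (1997).

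\bibitem{ABG} E. Ay\'{o}n-Beato and A. Garc\'{\i}a, Phys. Rev. Lett. \textbf{80}, 5056 (1998); K. A. Bronnikov, Phys. Rev. D \textbf{63}, 044005 (2001).

\bibitem{DG} B. Diez and L. Guajardo, arXiv:2604.14046.

\bibitem{nogo} A. Bokuli\'{c}, T. Juri\'{c} and I. Smoli\'{c}, arXiv:2206.07064; J. G. Russo and P. K. Townsend, arXiv:2601.07789.

\bibitem{nonmin} A. B. Balakin, J. P. S. Lemos and A. E. Zayats, Phys. Rev. D \textbf{93}, 024008 (2016); Y. Zhou, arXiv:2611.24634.

\bibitem{QT} P. Bueno, P. A. Cano and R. A. Hennigar, Phys. Lett. B \textbf{861}, 139260 (2025); P. Bueno, R. A. Hennigar, \'{A}. J. Murcia and A. Vicente-Cano, arXiv:2603.10110.

\bibitem{QTBI} J. Pinedo Soto and V. P. Frolov, arXiv:2604.06632; H.-L. Liu, Z.-W. Feng, Q.-Q. Jiang, X. Zhou and X.-L. Mu, arXiv:2609.07576.

\bibitem{shoot} J. A. Smoller and A. G. Wasserman, Commun. Math. Phys. \textbf{151}, 303 (1993); P. Breitenlohner, P. Forg\'{a}cs and D. Maison, Commun. Math. Phys. \textbf{163}, 141 (1994).

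\bibitem{BB} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain} (Wiley, New York, 1976); S. A. Carrillo and F. Sanz, Publ. Mat., Extra volume, 135 (2014).

\end{thebibliography}
\end{document}
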